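\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\title{Stability conditions and the minimal model program for 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\aA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\dD}{\mathcal D}
\newcommand{\eE}{\mathcal E}\newcommand{\fF}{\mathcal F}\newcommand{\hH}{\mathcal H}
\newcommand{\kK}{\mathcal K}\newcommand{\oO}{\mathcal O}\newcommand{\pP}{\mathcal P}
\newcommand{\qQ}{\mathcal Q}\newcommand{\rR}{\mathcal R}\newcommand{\tT}{\mathcal T}
\newcommand{\xX}{\mathcal X}\newcommand{\yY}{\mathcal Y}\newcommand{\mM}{\mathcal M}
\newcommand{\sB}{\mathscr B}\newcommand{\sC}{\mathscr C}\newcommand{\nY}{\mathsf Y}
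\newcommand{\dR}{\mathbf R}\newcommand{\PP}{\mathbb P}\newcommand{\oY}{\overline Y}
\newcommand{\sHom}{\mathcal Hom}\newcommand{\sEnd}{\mathcal End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Imm}{Im}\DeclareMathOperator{\Ree}{Re}

\begin{document}
\begin{abstract}
Let $X$ be a smooth projective 3-fold. We prove that every model in a minimal model program of $X$ which is smooth, or has only quotient singularities, is a moduli space of Bridgeland semistable objects on $X$ with the class of a point. The flips and the singularities met on the way are arbitrary.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
A minimal model program (MMP) of a smooth complex projective 3-fold $X$ is a chain
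\begin{align}\label{mmp}
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_N
\end{align}
of $K$-negative extremal divisorial contractions and flips between projective $\mathbb Q$-factorial terminal 3-folds \cite{KM}. Bondal--Orlov \cite{BO} and Kawamata \cite{Kaw3} predicted that such a chain is visible in the derived category of $X$, and Bridgeland \cite{Br1} constructed 3-fold flops as moduli spaces of complexes. Toda proposed to combine these ideas by means of the stability conditions of \cite{Br2}.

\begin{question}[{\cite[Question~1.1]{Tod1}}]\label{question}
(a) Can every $X_j$ be recovered as a moduli space of Bridgeland (semi)stable objects of $D^b(X)$?

(b) Do the steps of \eqref{mmp} arise by crossing walls?
\end{question}

Toda settled both parts for surfaces \cite{Tod1,Tod2}. For 3-folds he treated $X_1$, assuming a conjectural Bogomolov--Gieseker type inequality. His method needs a morphism $X\to X_1$ and a tilting bundle on its fibers. After a flip there need not be a morphism $X\to X_j$, and even a smooth $X_j$ may be reached through complicated singularities. In this paper we answer (a) affirmatively whenever $X_j$ is smooth or has quotient singularities, with no assumption on $X_1,\dots,X_{j-1}$.

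\subsection{Result for point objects}
Let $\Stab(X)$ be the space of stability conditions with the support property for the full numerical Grothendieck group $N(X)$. Write $\mM^\sigma(v,\phi)$ for the stack of $\sigma$-semistable objects of class $v\in N(X)$ and phase $\phi$.

\begin{thm}\label{thm:main}
Suppose that $X_j$ in \eqref{mmp} has at worst quotient singularities. Then there is $\sigma\in\Stab(X)$ with the following properties.
\begin{itemize}
\item $X_j$ is the good moduli space of $\mM^\sigma([\oO_x],1)$.
\item If $X_j$ is smooth, then all objects of $\mM^\sigma([\oO_x],1)$ are stable, and $X_j$ is their fine moduli space.
\end{itemize}
A general point $x\in X_j$, regarded as a point of $X$, corresponds to $\oO_x$.
\end{thm}

Thus $X_j$ is the whole moduli space, with its scheme structure. Any birational morphism $X\to Y$ of smooth projective 3-folds is the outcome of an MMP over $Y$, so we obtain:

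\begin{cor}
If $X\to Y$ is a birational morphism of smooth projective 3-folds, then $Y$ is the fine moduli space of $\sigma$-stable objects of class $[\oO_x]$ for some $\sigma\in\Stab(X)$. In particular, two birational smooth projective 3-folds are moduli spaces of point objects on each of their common smooth projective resolutions.
\end{cor}

\subsection{Result for arbitrary classes}
Let $\xX_j$ be the smooth Deligne--Mumford stack attached to $X_j$, so that $\xX_j=X_j$ in the smooth case. We deduce Theorem~\ref{thm:main} from the following result, by which every Bridgeland moduli stack on $\xX_j$ is one on $X$.

\begin{thm}\label{thm:sod}
Suppose that $X_j$ has at worst quotient singularities. There are a fully faithful functor $\Psi\colon D^b(\xX_j)\to D^b(X)$, with $\Psi(\oO_x)=\oO_x$ for general $x$, and a semiorthogonal decomposition
\[
D^b(X)=\langle\aA,\Psi D^b(\xX_j)\rangle,
\]
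such that the following hold.
\begin{itemize}
\item $\aA$ has a numerical stability condition with the support property.
\item For every $\tau\in\Stab(\xX_j)$ there is $\sigma\in\Stab(X)$ such that $\Psi$ induces isomorphisms $\mM^\tau(v,\phi)\cong\mM^\sigma(\Psi v,\phi)$ for all $v$ and $\phi$.
\end{itemize}
\end{thm}

The proof runs the MMP backwards. We equip each $X_i$, $i\le j$, with a reflexive sheaf $M_i$ such that $\sEnd(M_i)$ is Cohen--Macaulay, and construct functors
\[
D^b(X_i,\sEnd(M_i))\to D^b(X_{i+1},\sEnd(M_{i+1})).
\]
On the smooth $X_0$ the sheaf $M_0$ must be locally free, so the first category is $D^b(X)$. No classification of flips or divisorial contractions enters. Next we put stability conditions on the kernels of these functors and assemble them. The kernels are usually not admissible, so the usual gluing does not apply. We glue t-structures in the unbounded derived categories instead, and then correct them using linear estimates between masses and dimensions of cohomology groups.

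Two limitations should be stated. We do not prove that the stability conditions for different $j$ lie in one connected component, so Question~\ref{question}~(b) is not answered here. If $X_j$ has other singularities, we only obtain the limiting statement of Remark~\ref{rmk:limit}.

\subsection{Relation to existing works}
Stability conditions on projective varieties were constructed by Li \cite{Li} and in \cite{L7}. They are our starting point on $X_j$, and Theorem~\ref{thm:sod} does not depend on them. The existence of stability conditions on semiorthogonal components is listed as an open problem in \cite{L7}. For a single smooth blow-up of a 3-fold, see Martinez--Schmidt \cite{MS} and Zhang \cite{Zh}. Kawamata \cite{Kaw1} constructed fully faithful functors for toroidal steps of the MMP, and discussed the difficulty caused by general terminal singularities in \cite{Kaw2}.

Several tools are adapted from earlier work. The sheaves $M_i$ are global, non-Gorenstein versions of the modifying modules of Iyama--Wemyss \cite{IW}, and we move them across a flip as Van den Bergh \cite{VdB} does for flops. We use universal extensions as in Hille--Perling \cite{HP}, and the optimal extensions of Chen--Sun \cite{CS}. The stability conditions on kernels follow the restriction principle of \cite{BLMS}. Our estimates are forms of the mass-Hom bound of Halpern-Leistner--Robotis \cite{HLR}. Lifting from Verdier quotients is studied in \cite{BPPW} and by Chou \cite{Cho}, who glues hearts to obtain weak stability conditions and deforms these on K3 surfaces.

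\subsection{Plan of the paper}
Section~\ref{sec:back} contains background and an existence criterion for stability conditions. In Section~\ref{sec:nc} we construct the functors attached to the MMP. In Section~\ref{sec:lift} we lift stability conditions along them. Theorems~\ref{thm:sod} and~\ref{thm:main} are proved in Section~\ref{sec:moduli}.

\subsection{Notation and convention}
We work over $\mathbb C$, and CM means maximal Cohen--Macaulay. For a reflexive sheaf $M$ and a Weil divisor $D$, we write $M(D)$ for the reflexive hull of $M\otimes\oO(D)$, and $\omega^{[i]}=\oO(iK)$. Modules are right modules. The cohomology sheaves of a complex $E$ are $\hH^i(E)$, and $D^{[a,b]}$ refers to the standard t-structure. The constants $C,c,N$ may change from line to line, but never depend on the object being estimated.

\section{Background on stability conditions}\label{sec:back}
\subsection{Definitions}
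A \emph{stability condition} on a triangulated category $\cC$ is a pair $(Z,\pP)$ of a homomorphism $Z\colon K(\cC)\to\mathbb C$ and a slicing, with $Z(E)\in\mathbb R_{>0}e^{i\pi\phi}$ for $0\neq E\in\pP(\phi)$ \cite{Br2}. The \emph{mass} $m(E)$ is the sum of $|Z|$ over the Harder--Narasimhan (HN) factors of $E$. The pair lies in $\Stab(X)$ if $Z$ factors through $N(X)$ and $\|[E]\|\le C|Z(E)|$ for semistable $E$.

\subsection{Non-commutative varieties}
Consider a pair $\nY=(Y,\sB)$ of a projective variety $Y\subset\PP^n$ and a coherent $\oO_Y$-algebra. Let $D(\nY)$ be the derived category of quasi-coherent $\sB$-modules. Let $D_c(\nY)\supset D^b(\nY)$ consist of the complexes with coherent, resp.\ bounded coherent, cohomology. The module $G=\bigoplus_{k=0}^n\sB(-k)$ is a compact generator. Put
\[
h^i(E)=\dim\Hom(G,E[i])=\sum_{k=0}^n\dim H^i(Y,E(k)),\qquad h(E)=\sum_ih^i(E).
\]
By the Beilinson spectral sequence, $E\in D_c(\nY)$ if and only if all $h^i(E)$ are finite, and the degrees with $h^i(E)\ne0$ and those with $\hH^i(E)\neq0$ are within distance $n$ of each other. A compact object $P$ lies in the thick subcategory generated by $G$, hence
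\begin{align}\label{compact}
\dim\Hom(P,E[i])\le C\sum_{|k-i|\le c}h^k(E)
\end{align}
with constants depending on $P$. It follows that an equivalence $D(\nY)\cong D(\nY')$ preserves $D_c$, $D^b$ and the following notion.

\begin{defi}
A stability condition $(Z,\pP)$ on a thick subcategory of $D^b(\nY)$ is \emph{controlled} if:
\begin{itemize}
\item[(C1)] $Z$ is a linear combination of functions $\chi(P,-)$ with $P$ compact;
\item[(C2)] $\pP(0,1]\subset D^{[-N,N]}$ for some $N$;
\item[(C3)] $h(E)\le C|Z(E)|$ for all semistable $E$.
\end{itemize}
\end{defi}

A function $Z$ as in (C1) satisfies $|Z|\le Ch$, and takes finitely many values on objects with bounded $h$. On a smooth variety or orbifold, (C3) implies the support property by \eqref{compact} (cf.~\cite{Che}). Every stability condition on the whole derived category of a smooth projective variety or orbifold satisfies (C2), because $G$ and its image under the Serre functor have bounded phases.

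\begin{thm}[\cite{Li}, {\cite[Theorems~1.1, 1.3]{L7}}]\label{thm:Li}
For a projective variety $Y\subset\PP^n$ there is a controlled stability condition $(Z,\pP)$ on $D^b(Y)$ such that $Z$ depends only on the Hilbert polynomial, every $\oO_y$ is stable of phase one, and $\pP(\phi)\otimes\oO(1)\subset\pP[\phi,\phi+1)$.
\end{thm}

This stability condition is pulled back from one of large volume on $\PP^n$, which gives (C2). Condition (C3) is the mass-Hom bound of \cite{L7}. The last inclusion expresses the Bayer and restriction properties of \cite{Li}.

\begin{lem}\label{lem:point}
In Theorem~\ref{thm:Li}, an object $B\in\pP(1)$ with Hilbert polynomial $1$ is a skyscraper sheaf.
\end{lem}
\begin{proof}
We have $B(1)\in\pP[1,2)$ and $Z(B(1))=Z(B)$, so $B(1)\in\pP(1)$. By induction and (C3), $h(B(k))$ is bounded for $k\ge0$. Hence $B$ has finite support. Sheaves of finite length lie in $\pP(1)$, so $B$ is a sheaf, and it has length one.
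\end{proof}

\subsection{An existence criterion}
A \emph{phase filtration} $\qQ$ of $\cC$ is a family of bounded t-structures, with truncation triangles
\[
E_{>\phi}\to E\to E_{\le\phi},\qquad E_{>\phi}\in\qQ(>\phi),\quad E_{\le\phi}\in\qQ(\le\phi)=\qQ(>\phi)^\perp,
\]
such that $\qQ(>\phi)$ decreases with $\phi\in\mathbb R$ and $\qQ(>\phi+1)=\qQ(>\phi)[1]$. Put $\qQ(a,b]=\qQ(>a)\cap\qQ(\le b)$. The next result is a variant of \cite[Theorem~7.1]{Br2} in which no stability condition is given at the start.

\begin{prop}\label{prop:exist}
Let $\qQ$ be a phase filtration of a thick subcategory $\cC\subset D^b(\nY)$ with $\qQ(0,1]\subset D^{[-N,N]}$. Let $Z$ be as in (C1) and $0<\delta\le1/40$. Suppose that for all $\phi$ and all non-zero $E\in\qQ(\phi-\delta,\phi]$, we have $h(E)\le C|Z(E)|$ and the phase of $Z(E)$ lies in $(\phi-2\delta,\phi+2\delta)$. Then there is a controlled stability condition $(Z,\pP)$ on $\cC$ with $\pP(\psi)\subset\qQ(\psi-3\delta,\psi+3\delta]$.
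\end{prop}
\begin{proof}
Subdividing intervals, we see that if $0\ne E\in\qQ(a,b]$ and $b-a\le3/4$, then $Z(E)$ has phase in $(a-2\delta,b+2\delta)$ and $h(E)\le C|Z(E)|$. Put $\theta_\psi=\Imm(e^{-i\pi\psi}Z)$. It is positive on non-zero objects of $\qQ(\psi+2\delta,\psi+3/4]$, and negative on those of $\qQ(\psi-3/4,\psi-2\delta]$.

In the heart $\hH_\psi=\qQ(\psi-1/2,\psi+1/2]$, let $\tT_\psi$ consist of the objects whose non-zero quotients have $\theta_\psi>0$, and $\fF_\psi$ of those whose subobjects have $\theta_\psi\le0$. Both are closed under extensions, $\Hom(\tT_\psi,\fF_\psi)=0$, and
\[
\tT_\psi\subset\qQ(>\psi-2\delta),\qquad\fF_\psi\subset\qQ(\le\psi+2\delta).
\]

\emph{Step 1: $(\tT_\psi,\fF_\psi)$ is a torsion pair.} For $E\in\hH_\psi$ we have $E_{>\psi+2\delta}\in\tT_\psi$ and $E_{\le\psi-2\delta}\in\fF_\psi$. So it suffices to decompose $E\in\qQ(\psi-2\delta,\psi+2\delta]$. Consider the subobjects $A\subset E$ lying in $\qQ(>\psi-2\delta)$. Both $A$ and $E/A$ lie in $\qQ(\psi-2\delta,\psi+1/2]$, so $h(A)\le C|Z(A)|\le C|Z(E)|$. Thus $Z(A)$ takes finitely many values. Choose $A$ with $\theta_\psi(A)$ maximal, and subject to this with $\Ree(e^{-i\pi\psi}Z(A))$ minimal.

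Passing from a subobject $A'$ to a smaller $A'_{>\psi-2\delta}$ strictly increases $\theta_\psi$. Hence $A$ maximizes $\theta_\psi$ among all subobjects, every maximizer lies in $\qQ(>\psi-2\delta)$, and $E/A\in\fF_\psi$. If $A'\subsetneq A$ and $\theta_\psi(A/A')\le0$, then $A'$ is a maximizer, so $A/A'\in\fF_\psi\cap\qQ(>\psi-2\delta)$. Then $\Ree(e^{-i\pi\psi}Z(A/A'))>0$, contrary to the choice of $A$. Therefore $A\in\tT_\psi$.

Let $\pP(>\psi)$ be the aisle of the tilted t-structure, generated by $\tT_\psi$ and $\qQ(>\psi+1/2)$.

\emph{Step 2: $\pP(>\psi)$ decreases with $\psi$.} Let $\psi<\psi'\le\psi+\delta$, and suppose that there is a non-zero map from $E\in\pP(>\psi')$ to $E'\in\pP(\le\psi)$. Replacing them by $E_{\le\psi'+2\delta}$ and $E'_{>\psi-2\delta}$, we may assume that $E\in\tT_{\psi'}$, $E'\in\fF_\psi$, and both lie in $\qQ(\psi-2\delta,\psi+3\delta]$. The image $I$ in $\hH_\psi$ lies there too, and $\theta_\psi(I)\le0$. Let $J$ be the kernel in $\hH_\psi$. Then $E/J_{>\psi-2\delta}$ is also a non-zero quotient of $E$ in $\hH_{\psi'}$, and $\theta_{\psi'}(J_{\le\psi-2\delta})\le0$. So $\theta_{\psi'}(I)>0$. The phase of $Z(I)$ is then both $\le\psi$ and $>\psi'$, which is absurd.

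\emph{Step 3: HN filtrations.} Now $\pP$ is a phase filtration. If $b-a\le\delta$, then $\pP(a,b]\subset\tT_a\cap\fF_b$. So a non-zero $E\in\pP(a,b]$ has $Z(E)$ of phase in $(a,b]$, and $|Z(E)|\ge1/C$. Hence the number of non-zero pieces of $E$ is bounded over all subdivisions of $(a,b]$. Take a subdivision where this number is maximal. No refinement splits a piece, so by bisection each piece lies in some $\pP(\psi):=\bigcap_{t>0}\pP(\psi-t,\psi+t]$. These categories form the required slicing.
\end{proof}

\section{Non-commutative models along the MMP}\label{sec:nc}
\subsection{Tilting equivalences}
Let $g\colon Y\to\oY$ be a morphism of projective varieties. For $\sB$-modules $A,B$ on $Y$, put $\eE^i(A,B)=\hH^i(\dR g_*\dR\sHom_{\sB}(A,B))$. A compact $\sB$-module $P$ is a \emph{generator over $\oY$} if $\dR g_*\dR\sHom_\sB(P,-)$ kills no non-zero object. It is \emph{tilting} if moreover $\eE^i(P,P)=0$ for $i>0$. This functor is then an equivalence $D(Y,\sB)\cong D(\oY,\eE^0(P,P))$, as in \cite[Proposition~3.3.1]{VdB}. If the fibers of $g$ have dimension at most one and $L$ is relatively very ample, then $\sB\oplus(\sB\otimes L)$ is a generator over $\oY$ by \cite[Lemma~3.2.2]{VdB}.

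For a sufficiently ample line bundle $H$ on $\oY$, the sheaf $\eE^1(A,B)\otimes H$ is generated by finitely many classes in $\Ext^1(A,B\otimes g^*H)$. They define the \emph{universal extensions}
\[
0\to(B\otimes g^*H)^{\oplus k}\to A'\to A\to0,\qquad
0\to B\to B'\to(A\otimes g^*H^{-1})^{\oplus k}\to0.
\]
We have $\eE^1(A',B)=0$ if $\eE^1(B,B)=0$, and $\eE^1(A,B')=0$ if $\eE^1(A,A)=0$.

\begin{defi}
A \emph{functor of type A} is $D(Y,\sB)\to D(Y,e\sB e)$, $E\mapsto Ee$, where $e\in\Gamma(\sB)$ is an idempotent such that the support of $\sB/\sB e\sB$ has dimension at most one.
\end{defi}

\begin{lem}\label{lem:complete}
Let $P_0\oplus P$ be a generator over $\oY$. Suppose that among the sheaves $\eE^i$, $i>0$, between $P_0$ and $P$ and from each to itself, only $\eE^1(P,P_0)$ can be non-zero. Suppose that $P$ is a generator outside a closed subset of $\oY$ of dimension at most one. Then $\dR g_*\dR\sHom_\sB(P,-)$ is a tilting equivalence followed by a functor of type A.
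\end{lem}
\begin{proof}
Take the second universal extension $P_0'$ with $A=P$ and $B=P_0$. The long exact sequences show that $P_0'\oplus P$ is tilting. Let $e$ be the projection onto $P$.
\end{proof}

\begin{cor}\label{cor:curve}
Let $g$ be a birational morphism of normal 3-folds with fibers of dimension at most one, and assume $R^1g_*\sB=0$. Then $\dR g_*\colon D(Y,\sB)\to D(\oY,g_*\sB)$ is a tilting equivalence followed by a functor of type A.
\end{cor}
\begin{proof}
Take $P_0=\sB(-1)$ and $P=\sB$. Since $\sB(1)$ is a quotient of a sum of copies of $\sB$, we have $R^1g_*\sB(1)=0$.
\end{proof}

\subsection{Modifying sheaves}
Let $Y$ be a projective terminal 3-fold. It is CM with isolated singularities. A non-zero reflexive sheaf $M$ on $Y$ is \emph{modifying} if $\sEnd(M)$ is CM. Such a sheaf is locally free on the smooth locus, by a theorem of Auslander--Goldman \cite[Theorem~4.4]{AG}. We write $D(Y,M)$ for $D(Y,\sEnd(M))$.

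\begin{lem}\label{lem:CM}
Let $g\colon Y\to\oY$ be a birational morphism onto a normal projective variety, and $\Sigma\subset\oY$ a finite set. Let $\Lambda$ be a CM algebra on $\oY$. Let $\sB$ be a reflexive algebra on $Y$ which, over $\oY\setminus\Sigma$, is CM and satisfies $\dR g_*\sB\cong\Lambda$. Put $\Gamma=g^{-1}(\Sigma)$, and assume:
\begin{itemize}
\item[(i)] $R^2g_*\sB=0$;
\item[(ii)] $\hH^1_\Gamma(\sB)$ has no non-zero section on the complement of any finite set.
\end{itemize}
Then $\sB$ is CM and $\dR g_*\sB\cong\Lambda$. Conditions (i) and (ii) hold if $\dim\Gamma\le1$.
\end{lem}
\begin{proof}
We shrink $\oY$ to an affine open set and put $U=Y\setminus\Gamma$. As $\Lambda$ has depth three, $H^0(U,\sB)=H^0(\oY,\Lambda)$ and $H^1(U,\sB)=0$. By (ii), $H^0_\Gamma(\sB)=H^1_\Gamma(\sB)=0$. Hence $g_*\sB=\Lambda$ and $H^1(Y,\sB)=0$. The exact sequence $H^1(U,\sB)\to H^2_\Gamma(\sB)\to H^2(Y,\sB)$ gives $H^2_\Gamma(\sB)=0$. For a closed point $y\in\Gamma$, the exact sequence
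\[
H^1_{\Gamma\setminus y}(Y\setminus y,\sB)\to H^2_y(\sB)\to H^2_\Gamma(\sB)
\]
and (ii) give $H^2_y(\sB)=0$. So $\sB$ has depth three at $y$. Finally, if $\dim\Gamma\le1$, then (i) is clear and $\hH^1_\Gamma(\sB)=0$ by reflexivity.
\end{proof}

\subsection{Contraction of a divisor to a point}\label{subsec:div}
Let $g\colon Y\to\oY$ be a step of the MMP which contracts a prime divisor $S$ to a point. For a coherent sheaf $A$ supported on $S$, write
\[
\chi(A(k))=r(A)k^2/2+d(A)k+\chi(A),\qquad\mu(A)=d(A)/r(A),
\]
with $\mu=\infty$ if $r=0$. These numbers $r,d$ can be computed on a general hyperplane section $H$, and slope stability ignores finite subsets of $Y$. Twisting by a Weil divisor $D$ adds $DSH/SH^2$ to $\mu$. Since $-S$ and $-K_Y$ are $g$-ample, twisting by $-S$ adds a number $\eta>0$, and twisting by $K_Y$ lowers $\mu$.

For a reflexive sheaf $M$, the sheaf $M_S=M/M(-S)$ is torsion free on $S$. Call $M$ \emph{balanced} if $\mu_{\max}(M_S)-\mu_{\min}(M_S)<\eta$.

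\begin{lem}\label{lem:div}
A modifying sheaf $M'$ on $\oY$ extends from $Y\setminus S$ to a balanced sheaf $M$ on $Y$. This sheaf is modifying, and $\dR g_*\sEnd(M)\cong\sEnd(M')$.
\end{lem}
\begin{proof}
The existence is proved as in \cite{CS}. Take any reflexive extension $M$, and let $\mu_1>\dots>\mu_l$ be the HN slopes of $M_S$, with first HN factor $A$. If $\mu_1-\mu_l\ge\eta$, let $M^\flat$ be the kernel of $M\to M_S/A$. It is reflexive. Off a finite set, $M^\flat_S$ is an extension of $A$ by $(M_S/A)(-S)$. Its slopes lie between $\mu_l+\eta$ and $\max(\mu_1,\mu_2+\eta)$, so $\mu_{\max}-\mu_{\min}$ has strictly decreased. The slopes have bounded denominators, so this process stops.

Let $M$ be balanced and $\sB=\sEnd(M)$. For $k\ge1$, comparison of slopes shows that there is no non-zero map from $M_S$ to $M_S(kS)$ or to $M_S(K_Y+kS)$, even off a finite set. Now $\hH^1_S(\sB)=\bigcup_k\sB(kS)/\sB$. Its graded pieces are torsion free on $S$, and equal $\sHom(M_S,M_S(kS))$ off a finite set. This gives (ii) of Lemma~\ref{lem:CM}.

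If $mS$ is Cartier, then $H^2(\sB|_{mS})$ is dual to the space of sections of the pure sheaf $\sHom(\sB,\omega_{mS})$. Off a finite set this sheaf is $\sB(K_Y+mS)/\sB(K_Y)$, so it has no sections. The theorem on formal functions gives (i).
\end{proof}

\begin{defi}
A \emph{functor of type B} is $\dR g_*\colon D(Y,M)\to D(\oY,M')$, with $g$, $M$, $M'$ as in Lemma~\ref{lem:div}.
\end{defi}

\subsection{Flips}
We first replace a modifying sheaf by one that contains all the powers of the canonical sheaf.

\begin{lem}\label{lem:syz}
Let $M$ be a modifying sheaf on a projective terminal 3-fold $Y$. There is a modifying sheaf $M^\sharp$, having every $\omega^{[i]}$ locally as a direct summand, and a functor $D(Y,M^\sharp)\to D(Y,M)$ which is a tilting equivalence followed by a functor of type A.
\end{lem}
\begin{proof}
Let $p\colon\yY\to Y$ be the canonical covering stack. It is locally the quotient of the index one cover by a cyclic group, so it is Gorenstein with isolated singularities. The functor $p_*$ is exact, and identifies the reflexive sheaves on $\yY$ and $Y$. We use the same letters for both. If $A,B$ are reflexive and locally free off a finite set, then at a closed point $y$ of a local cover the restriction map
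\begin{align}\label{ext}
\mathcal Ext^1(A,B)_y\to H^2_y(\sHom(A,B))
\end{align}
is injective, and is bijective if $B$ is CM there. Indeed, the target is $\Ext^1(A,B)$ on the punctured spectrum, and $\Ext^i_y(A,B)=0$ for $i<\operatorname{depth}B$. Taking invariants gives $p_*\mathcal Ext^1_\yY(M,M)=0$.

Choose an exact sequence $0\to\Omega\to V\to M\to0$ on $\yY$, where $V$ is a sum of line bundles $\omega^i(-k)$ in which all residues of $i$ modulo the index of $Y$ occur. Then $\Omega$ is CM on $\yY$, and so are $\sHom(V,\Omega)$ and $\sHom(\Omega,V)$. Local duality gives $\mathcal Ext^2_\yY(M,V)=0$. So $\mathcal Ext^1_\yY(M,M)$ surjects onto $\mathcal Ext^2_\yY(M,\Omega)=\mathcal Ext^1_\yY(\Omega,\Omega)$. By \eqref{ext}, $p_*\sEnd(\Omega)$ is CM. Thus $M^\sharp=V\oplus\Omega$ is modifying on $Y$.

Now work on $Y$. Put $\sB=\sEnd(M^\sharp)$, and let $P$ be the cokernel of the injection of locally projective modules $\sHom(M^\sharp,\Omega)\to\sHom(M^\sharp,V)$. Then $\dR\sHom_\sB(P,P)$ is the complex
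\[
\sHom(V,\Omega)\to\sEnd(V)\oplus\sEnd(\Omega)\to\sHom(\Omega,V).
\]
Its cohomology sheaves in degrees $-1,0,1$ are $0$, $\sEnd(M)$, and a subsheaf of $p_*\mathcal Ext^1_\yY(M,M)=0$. On the smooth locus, $P$ is a locally projective generator. Apply Lemma~\ref{lem:complete} with $g=\mathrm{id}$ and $P_0=\sB$.
\end{proof}

\begin{lem}\label{lem:flip}
Let $Y\stackrel g\to\oY\stackrel f\leftarrow Y^+$ be a flip. Let $M^\sharp$ be a modifying sheaf on $Y^+$ having every $\omega^{[i]}$ locally as a direct summand. Then there are a reflexive sheaf $P$ on $Y^+$, with $\Lambda=f_*\sEnd(P)$ CM, and a tilting equivalence $D(Y^+,M^\sharp)\cong D(\oY,\Lambda)$.
\end{lem}
\begin{proof}
Write $K=K_{Y^+}$ and $\rR(A,B)=R^1f_*\sHom(A,B)$. The functor $\sHom(M^\sharp,-)$ identifies sheaves that are locally summands of sums of copies of $M^\sharp$ with locally projective modules, and $\rR$ with $\eE^1$. Universal extensions of such sheaves are locally split.

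Since $K$ is $f$-ample, Kawamata--Viehweg vanishing gives $R^1f_*\omega^{[i]}=0$ for $i\ge1$. This also holds for $i=0$, since $Y^+$ and $\oY$ have rational singularities. Hence
\[
\rR(\omega^{[i]},\omega^{[j]})=0\qquad(j\ge i).
\]
Choose $m$ such that $mK$ is Cartier and relatively very ample, and such that $Q=M^\sharp(mK)\oplus M^\sharp(2mK)$ is relatively globally generated. Then $Q$ is a generator over $\oY$. By Serre vanishing there is $l$ with $\rR(Q,\omega^{[j]})=0$ for $j\ge l$.

Put $P_i=\omega^{[i]}$ for $0\le i<l$, and $P_l=Q$. For $j=i-1,\dots,0$ in turn, replace $P_i$ by its first universal extension with $B=\omega^{[j]}$. This kills $\rR(P_i,\omega^{[j]})$ and preserves the vanishing for larger $j$. The resulting $P=\bigoplus_iP_i$ is still a generator, and
\[
\rR(P,\omega^{[j]})=0\qquad\text{for all }j\ge0.
\]
Locally over $\oY$, a sum of copies of $\omega^{[j]}$ maps onto $Q(jK)$ off a finite set. As $R^1f_*$ is right exact and kills sheaves of finite support, we get $\rR(P,Q(jK))=0$ for $j\ge0$. Locally over $\oY$, both $P$ and $P(K)$ have locally split filtrations by sheaves $\omega^{[j]}$ and $Q(jK)$ with $j\ge0$. Therefore
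\[
\rR(P,P)=\rR(P,P(K))=0.
\]
The first equality shows that $P$ is tilting. Since $\sEnd(P)$ is CM, Grothendieck duality gives
\[
\dR\sHom(\Lambda,\omega^\bullet_{\oY})\cong\dR f_*\sHom(P,P(K))[3].
\]
This is concentrated in one degree by the second equality, so $\Lambda$ is CM.
\end{proof}

\begin{thm}\label{thm:chain}
For any $j$ and any modifying sheaf $M_j$ on $X_j$, there is a functor $F\colon D(X)\to D(X_j,M_j)$ which is a composition of tilting equivalences and functors of types A and B. Over a dense open set it is a Morita equivalence.
\end{thm}
\begin{proof}
Let $Y\dashrightarrow Y'$ be one step, and $M'$ a modifying sheaf on $Y'$. We construct a modifying sheaf $M$ on $Y$ and a functor $D(Y,M)\to D(Y',M')$ of the required kind.

If a divisor is contracted to a point, use Lemma~\ref{lem:div}. If $g\colon Y\to Y'$ contracts a divisor to a curve, put $M=(g^*M')^{\vee\vee}$. Over the smooth locus of $Y'$ we have $\dR g_*\sEnd(M)=\sEnd(M')$. So Lemma~\ref{lem:CM} and Corollary~\ref{cor:curve} apply.

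For a flip, apply Lemmas~\ref{lem:syz} and~\ref{lem:flip}, and let $M$ be the reflexive transform of $P$ on $Y$. By Lemma~\ref{lem:CM}, $M$ is modifying and $\dR g_*\sEnd(M)=\Lambda$. We take the composition
\[
D(Y,M)\xrightarrow{\dR g_*}D(\oY,\Lambda)\cong D(Y',M'^\sharp)\to D(Y',M'),
\]
and use Corollary~\ref{cor:curve} again. Here inverses of tilting equivalences are allowed.

Descending induction produces a modifying sheaf $M_0$ on $X$. It is locally free, so $D(X,M_0)\cong D(X)$. Every functor used is local over the relevant base, and is a Morita equivalence at its generic point.
\end{proof}

\section{Lifting stability conditions}\label{sec:lift}
In this section $F\colon D(\nY)\to D(\nY')$ is of type A or B, with $\nY=(Y,\sB)$ and $\nY'=(Y',\sB')$.

\subsection{Adjoint functors}
The functor $F$ preserves $D_c$, $D^b$ and direct sums. Its left adjoint $F^L$ is the derived tensor product over $\sB'$ with $e\sB$ in type A, and with $\sB$ in type B. It preserves compact objects, and $FF^L\cong\mathrm{id}$. A right adjoint $F^R$ exists by Brown representability, and is then also fully faithful.

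\begin{lem}\label{lem:adj}
Fix $N$ and let $B\in D^b(\nY')\cap D^{[-N,N]}$. Then $F^LB\in D^{\le N}$, $F^RB\in D^{\ge-N-2}$, and there are constants $C_i$ with
\[
h^i(F^LB)+h^i(F^RB)\le C_ih(B).
\]
In particular, both objects lie in $D_c(\nY)$.
\end{lem}
\begin{proof}
The first two claims hold because $F$ has cohomological amplitude in $[0,2]$. We have $h^i(F^RB)=\dim\Hom(FG,B[i])$. By the projection formula, $h^i(F^LB)=\dim H^i(Y',B\otimes^{\mathbf L}_{\sB'}Q)$ for a fixed bounded coherent complex $Q$ of left $\sB'$-modules. Resolve $FG$ and $Q$ on the left by finite sums of modules $\sB'(k)$. For fixed $i$ and $N$, only finitely many terms contribute. Now use \eqref{compact}.
\end{proof}

\subsection{Stability conditions on the kernels}
Let $\widehat\kK$ be the kernel of $F$ on $D_c(\nY)$, and $\kK=\widehat\kK\cap D^b(\nY)$.

\begin{prop}\label{prop:ker}
There is a t-structure on $\widehat\kK$, induced by the standard t-structure or by a tilt of it, with cohomology functors $H^k$, and there is a controlled stability condition $(W,\pP_\kK)$ on $\kK$ with the same heart, such that
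\begin{align}\label{mass}
m(H^kE)\le C\sum_{|i-k|\le c}h^i(E)\qquad(E\in\widehat\kK).
\end{align}
\end{prop}

\begin{proof}[Proof in type A]
Put $\sC=\sB/\sB e\sB$. The standard t-structure restricts to $\widehat\kK$, with heart $\Coh(\sC)$. Write the Hilbert polynomial of a $\sC$-module as $rk+\chi$, and put $W=-\chi+ir$. This is the usual slope stability, and (C1), (C2) are clear.

Let $q$ be a finite linear projection from the support of $\sC$ to $\PP^1$, and choose $c$ such that $q_*\sC(c)$ is globally generated. Let $A$ be semistable with $r>0$. A summand $\oO(a)$ of $q_*A$ generates a submodule whose direct image is a quotient of a sum of copies of $\oO(a-c)$. Hence $a\le\chi/r+c$. This bounds $\dim H^0(A(k))$, and so also $\dim H^1(A(k))$, by $C(r+|\chi|)$ for $0\le k\le n$. The case $r=0$ is trivial, so (C3) holds.

For any $\sC$-module $A$, the sum of the positive values of $\chi$ on its HN factors is at most $\dim H^0(A)$. The sum of the negative values is at least $-\dim H^1(A)$. Thus $m(A)\le2h(A)$. The hypercohomology spectral sequence of $E\in\widehat\kK$ has two columns, so $h(\hH^kE)\le h^k(E)+h^{k+1}(E)$. This gives \eqref{mass}.
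\end{proof}

\begin{proof}[Proof in type B]
Objects of $\widehat\kK$ are supported on $S$. For $\sB$-modules supported on $S$, we use $r,d,\mu$ of the underlying sheaves. Modulo sheaves of finite support, $\sHom(M,-)$ is an equivalence from sheaves to $\sB$-modules, and it changes $\mu$ by a constant. So the extreme HN slopes $\mu_-\le\mu_+$ of the module $\sB/\sB(-S)$ satisfy $\mu_+-\eta<\mu_-$. Put $I=(\mu_+-\eta,\mu_-)$.

\emph{Step 1: the t-structure.} Let $A$ be a pure slope semistable module of dimension two. A non-zero section gives a non-zero map $\sB/\sB(-mS)\to A$ for some $m$, so $\mu(A)\ge\mu_-$. If $H^2(Y,A)\ne0$, duality gives a non-zero module map $A\to\sHom(\sB,\omega_{mS})$. The target is pure and equals $\sB(K_Y+mS)/\sB(K_Y)$ off a finite set, so $\mu(A)\le\mu_+-\eta$.

For $\beta\in I$, let $\tT_\beta$ and $\fF_\beta$ consist of the modules on $S$ whose HN slopes are all $>\beta$, resp.\ all $\le\beta$. Then $H^2(Y,\tT_\beta)=H^0(Y,\fF_\beta)=0$. So $F$ maps the tilted heart $\hH_\beta=\langle\fF_\beta[1],\tT_\beta\rangle$ into $D^{[0,1]}$. If $FE=0$, the truncations of $E$ for $\hH_\beta$ satisfy
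\[
F(\tau^{>k}E)\cong F(\tau^{\le k}E)[1]\in D^{>k}\cap D^{\le k}=0.
\]
Thus $\widehat\kK$ is closed under truncation for every $\beta\in I$. Fix a rational $\beta\in I$.

\emph{Step 2: the stability condition.} Put $W=r+i(d-\beta r)$. Let $0\ne A\in\kK\cap\hH_\beta$. Then $\Imm W(A)\ge0$. In the case of equality $\hH^0A$ has finite length, and $\hH^{-1}A\ne0$ because $FA=0$. So $\Ree W(A)<0$ in this case. A subobject $A'\subset A$ has
\begin{align}\label{sub}
0\le\Imm W(A')\le\Imm W(A),\qquad\Ree W(A')\ge-r(\hH^{-1}A).
\end{align}
As $W$ has values in a lattice, it takes finitely many values on subobjects of phase at least that of $A$. So HN filtrations exist by \cite[Proposition~2.4]{Br2}. Conditions (C1) and (C2) are clear. Put
\[
\|A\|=\Imm W(A)+r(\hH^0A)+r(\hH^{-1}A).
\]
Applying \eqref{sub} to the part of $A$ of phase $>1/2$ gives $m(A)\le\|A\|$.

\emph{Step 3: proof of \eqref{mass}.} Write $0\to A'\to\hH^kE\to A''\to0$ with $A'\in\tT_\beta$ and $A''\in\fF_\beta$. For a general hyperplane $H$, this stays exact on $H$, and the restriction of $\hH^kE$ is $\hH^k(E|_H)$. On such modules $\chi(A(l)|_H)=rl+d-r/2$. Hence the three numbers
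\[
r(\hH^kE),\qquad d(A')-r(A')/2,\qquad r(A'')/2-d(A'')
\]
are at most the total dimension of the cohomology of $\hH^k(E|_H)(l)$ for $l=0,1$. The complex $E|_H$ is supported on a curve, so its spectral sequence degenerates. By \eqref{compact}, this dimension is at most $C\sum_{|i-k|\le c}h^i(E)$. Using this for $k$ and $k-1$ bounds $\|H^kE\|$.

\emph{Step 4: $\|A\|\le C|W(A)|$ for semistable $A\in\kK\cap\hH_\beta$.} Take $t>0$ with $\beta\pm t\in I$. Let $A_1[-1]$ be the part of $\hH^{-1}A$ of slopes $>\beta-t$, and $A_2$ the part of $\hH^0A$ of slopes $\le\beta+t$. By Step 1 for $\beta\pm t$, these give a subobject $A_1$ and a quotient $A_2$ of $A$ in $\kK\cap\hH_\beta$. If both were non-zero, then $\Ree W(A_1)<0<\Ree W(A_2)$ would contradict semistability. So one of $r(\hH^{-1}A)$ and $r(\hH^0A)$ is at most $\Imm W(A)/t$. Their difference is $\Ree W(A)$, and the claim follows.

\emph{Step 5: $h(A)\le C\|A\|$ for $A\in\kK\cap\hH_\beta$.} Let $q$ be a linear projection to $\PP^2$, defined near $S$ and finite on $S$. We first show that
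\begin{align}\label{slopes}
\mu_{\min}(q_*\tT_\beta)\ge-c,\qquad\mu_{\max}(q_*\fF_\beta)\le c.
\end{align}
It suffices to show that for a pure slope stable module $Q$, the HN slopes of $q_*Q$ are within a constant of $\mu(Q)$. Such a $Q$ has no non-zero nilpotent endomorphism, so it is killed by the maximal ideal of $g(S)$. Thus $q_*Q$ is a module over a fixed coherent algebra $\sC$ on $\PP^2$. Let $\sC(c)$ be globally generated. The first HN factor of $q_*Q$ generates a submodule of slope at least $\mu_{\max}(q_*Q)-c$. If $Q'$ is the last HN factor, there is a non-zero module map $q_*Q\to\sHom(\sC,Q')\subset Q'(c)^{\oplus k}$. Its image has slope at most $\mu_{\min}(q_*Q)+c$. The stability of $Q$ now gives \eqref{slopes}.

Since $\dR\Gamma(q_*A)=0$, the object $q_*A$ lies in $\langle\oO(-2),\oO(-1)\rangle$. This is the derived category of a quiver without relations. So $q_*A$ is a direct sum of shifts of complexes $V=[\oO(-2)^{\oplus a}\to\oO(-1)^{\oplus b}]$, with
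\[
a=\rk V+\deg V,\qquad b=2\rk V+\deg V.
\]
Therefore $h(A)\le C\sum_V(|\rk V|+|\deg V|)$. The cohomology sheaves of the complexes $V$ decompose $q_*\hH^0A$ and $q_*\hH^{-1}A$ into direct summands. By \eqref{slopes}, the summands of the former have $\deg\ge-c\rk$, and those of the latter have $\deg\le c\rk$. Hence
\[
h(A)\le C\sum_{i=-1,0}\bigl(r(\hH^iA)+|d(\hH^iA)|\bigr)\le C\|A\|.
\]
Together with Step 4, this proves (C3).
\end{proof}

Tilting the heart at each phase extends the t-structures of $\pP_\kK$ to $\widehat\kK$. We denote them by $(\widehat\kK(>\phi),\widehat\kK(\le\phi))$.

\subsection{The lifting theorem}
Let $\cC\subset D^b(\nY')$ be a thick subcategory, possibly zero, with a controlled stability condition $(Z,\pP)$. Put
\[
\widehat\dD=\{E\in D_c(\nY):FE\in\cC\},\qquad\dD=\widehat\dD\cap D^b(\nY).
\]
By Lemma~\ref{lem:adj}, $\widehat\kK\to\widehat\dD\to\cC$ is a recollement, with triangles
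\[
F^LFE\to E\to\lambda E,\qquad\rho E\to E\to F^RFE,\qquad\lambda E,\rho E\in\widehat\kK.
\]
By \cite[Th\'eor\`eme~1.4.10]{BBD}, there are t-structures on $\widehat\dD$ given by
\begin{align*}
\qQ(>\phi)&=\{E:FE\in\pP(>\phi),\ \lambda E\in\widehat\kK(>\phi)\},\\
\qQ(\le\phi)&=\{E:FE\in\pP(\le\phi),\ \rho E\in\widehat\kK(\le\phi)\}.
\end{align*}
The two triangles give $\qQ(>0)\subset D^{\le N}$ and $\qQ(\le1)\subset D^{\ge-N}$. So the truncations of a bounded complex are bounded, and $\qQ$ restricts to a phase filtration of $\dD$.

\begin{thm}\label{thm:lift}
Let $\varepsilon>0$. For all sufficiently small $s>0$ there is a controlled stability condition $(Z_s,\pP_s)$ on $\dD$ with
\[
Z_s=Z\circ F+sW,\qquad\pP_s(\phi)\subset\qQ(\phi-\varepsilon,\phi+\varepsilon].
\]
Here $W$ is extended to $D^b(\nY)$ by a fixed expression as in (C1).
\end{thm}
\begin{proof}
We check the hypothesis of Proposition~\ref{prop:exist} for a fixed $\delta\le\min(\varepsilon/3,1/40)$. Let $0\ne E\in\qQ(\phi-\delta,\phi]$, where we may assume $0<\phi\le1$. Put $B=FE$, so that $h(B)\le C|Z(B)|$. Let
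\[
A'=(\lambda E)_{>\phi+\delta},\qquad A=(\lambda E)_{\le\phi+\delta}\in\pP_\kK(\phi-\delta,\phi+\delta].
\]
There are triangles $E'\to E\to A$ and $F^LB\to E'\to A'$. We claim that
\begin{align}\label{key}
h(E')\le C|Z(B)|.
\end{align}

The first triangle shows that $E'\in D^{[-N,N]}$. Let $H^k_\phi$ denote cohomology in $\widehat\kK$ for the heart $\pP_\kK(\phi,\phi+1]$. By the second triangle, Lemma~\ref{lem:adj} and (C3) for $\kK$, it suffices to prove $m(H^k_\phi A')\le C_kh(B)$ for each $k\le0$.

Put $\Theta=\Cone(F^LB\to F^RB)\in\widehat\kK$. Lemma~\ref{lem:adj} and \eqref{mass} give $m(H^k_\phi\Theta)\le C_kh(B)$. The octahedral axiom gives a triangle $\rho E\to\lambda E\to\Theta$, and $H^k_\phi(\rho E)=0$ for $k\le0$. Hence $H^k_\phi A'\cong H^k_\phi\Theta$ for $k<0$, and $H^0_\phi A'$ is a subobject of $H^0_\phi\Theta$ with phases $>\phi+\delta$. On any subobject of $H^0_\phi\Theta$, both $\Imm(e^{-i\pi\phi}W)$ and $-\Ree(e^{-i\pi\phi}W)$ are at most $m(H^0_\phi\Theta)$. Apply the first bound to $H^0_\phi A'$, and the second to its part of phase $>\phi+1/2$. We get
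\[
m(H^0_\phi A')\le\Bigl(1+\frac1{\sin\pi\delta}\Bigr)m(H^0_\phi\Theta).
\]
This proves \eqref{key}.

Now $Z_s(E)=Z(B)+sW(A)+sW(E')$. The first two terms lie in the sector of phases $(\phi-\delta,\phi+\delta]$, and the third has modulus at most $sC|Z(B)|$ by \eqref{key}. So for small $s$, independent of $E$ and $\phi$, the phase of $Z_s(E)$ lies in $(\phi-2\delta,\phi+2\delta)$, and
\[
2|Z_s(E)|\ge|Z(B)|+s|W(A)|.
\]
Finally $h(E)\le h(E')+h(A)\le C(|Z(B)|+|W(A)|)$, as required.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}
Suppose that $X_j$ has at worst quotient singularities. Terminal quotient singularities are of the form $\frac1r(1,-1,a)$ with $(a,r)=1$ \cite{Re}, so $p\colon\xX_j\to X_j$ is the canonical covering stack. Let $V=\bigoplus_{i=0}^{l-1}\omega^{[i]}$, where $l$ is the index of $X_j$. This sheaf is modifying. On $\xX_j$ it is a vector bundle whose fibers contain all characters of the stabilizers, so $\Coh(\xX_j)\cong\Coh(\sEnd(V))$. Under this equivalence, $p_*$ is the functor of type A given by the summand $\oO\subset V$.

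\subsection{Proof of Theorem~\ref{thm:sod}}
\begin{proof}
Take $F\colon D(X)\to D(\xX_j)$ from Theorem~\ref{thm:chain} with $M_j=V$. Its left adjoint $\Psi$ is fully faithful, preserves compact objects, and fixes the skyscraper sheaf of a general point. Since $\xX_j$ is smooth, $\Psi$ maps $D^b(\xX_j)$ into $D^b(X)$. We get the semiorthogonal decomposition, with $\aA$ the kernel of $F$ on $D^b(X)$.

Start with $\cC=0$ and apply Theorem~\ref{thm:lift} to the factors of $F$, from the last to the first. The result is a controlled stability condition $(Z_\aA,\pP_\aA)$ on $\aA$.

Let $\tau=(Z_\tau,\pP_\tau)\in\Stab(\xX_j)$. We glue as in \cite{CP}. The categories $\pP_\aA(0,1]$ and $\Psi\pP_\tau(0,1]$ lie in some $D^{[-N,N]}$. So for a large even integer $k$,
\begin{align}\label{orth}
\Hom(\pP_\aA(\psi+k),\Psi\pP_\tau(\phi))=0\qquad(\psi\ge\phi-1).
\end{align}
All morphisms in the opposite direction vanish. With $\lambda$ the projection to $\aA$, define
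\[
Z=Z_\aA\circ\lambda+Z_\tau\circ F,\qquad\pP(\phi)=\pP_\aA(\phi+k)\oplus\Psi\pP_\tau(\phi).
\]
An object $E$ is filtered by the HN factors of $\Psi FE$, followed by those of $\lambda E$. Suppose that a factor of the first kind directly precedes a factor of the second kind of no smaller phase. By \eqref{orth} their extension splits, so they can be exchanged. Finitely many exchanges give an HN filtration. The support property follows from that of the two components. Hence $\sigma=(Z,\pP)\in\Stab(X)$.

If $A\oplus\Psi B\in\pP(\phi)$ has class $\Psi v$, then $Z_\aA(A)=0$. So $A=0$ and $[B]=v$. The functors $\Psi$ and $F$ are of Fourier--Mukai type \cite{Kaw4}, so they act on families. For a family with fibers in the image of $\Psi$, the counit $\Psi F\to\mathrm{id}$ is an isomorphism on fibers, hence an isomorphism. The same holds for the unit. This gives the isomorphisms of stacks.
\end{proof}

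\subsection{Point objects on $\xX_j$}
Let $\mathcal N$ be the stack of finite length sheaves on $\xX_j$ that are numerically equivalent to the skyscraper sheaf of a general point.

\begin{lem}\label{lem:good}
$X_j$ is the good moduli space of $\mathcal N$ in the sense of \cite{Al}.
\end{lem}
\begin{proof}
Let $E$ be such a sheaf, and $y$ a point with stabilizer $\mu_r$. We have $\chi(\oO_y\otimes\xi,E)=0$ for every character $\xi$. By the Koszul resolution,
\[
\operatorname{tr}(\zeta\mid E_y)\det(1-\zeta\mid T_y)=0\qquad(\zeta\in\mu_r).
\]
The determinant is non-zero for $\zeta\ne1$, so $E_y$ is a multiple of the regular representation. Since $\chi(\oO,E)=1$, the sheaf $E$ is supported at one point, where it is the regular representation. Conversely, all such sheaves have the class of a general point. The functor $p_*$ defines a morphism $\mathcal N\to X_j$, which is a $\mathbb G_m$-gerbe over the smooth locus.

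\'Etale locally at a singular point, we may replace $X_j$ by $\mathbb A^3/\mu_r$, with weights $a_1,a_2,a_3$ prime to $r$. Then $\mathcal N=[R/\mathbb G_m^r]$, where $R$ is the affine scheme of commuting triples $x_1,x_2,x_3$ of these weights acting on the regular representation. The ring of invariants is generated by the products along closed paths in the McKay quiver. By the commutation relations, each of them is the scalar $u_v$ by which an invariant monomial $u$ acts on the weight space $v\in\mathbb Z/r$. If $x_i$ divides $u$, then rotating the path gives $u_v=u_{v+a_i}$. So $u_v$ is independent of $v$, and $\mathbb C[x_1,x_2,x_3]^{\mu_r}\to\oO(R)^{\mathbb G_m^r}$ is surjective. It is injective because all free orbits occur.
\end{proof}

\begin{lem}\label{lem:orb}
There is $\tau\in\Stab(\xX_j)$ with $\mM^\tau([\oO_x],1)=\mathcal N$.
\end{lem}
\begin{proof}
Take $(Z,\pP)$ on $X_j$ from Theorem~\ref{thm:Li}, scaled so that $Z(\oO_y)=-1$. By (C1) and (C3), $Z$ takes finitely many values on semistable objects with $|Z|\le2$. Choose $\varepsilon<1/20$ such that the only phase of such objects in $(1-3\varepsilon,1+3\varepsilon]$ is $1$. This has the following consequence.
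\begin{itemize}
\item[$(*)$] If $B_i\in\pP(1-3\varepsilon,1+3\varepsilon]$ and $\sum_iZ(B_i)=-1$, then all $B_i$ lie in $\pP(1)$.
\end{itemize}
Let $\tau$ be a lift along $F=p_*$, given by Theorem~\ref{thm:lift} for this $\varepsilon$. The heart of $\kK$ consists of sheaves of finite length, all of phase one. Since $F^L$ is right t-exact and $F^R$ is left t-exact, every sheaf of finite length lies in $\qQ(a,1]$ for all $a<1$. Hence a complex in $\qQ(1/2,3/2]$ with finite support is a sheaf. The central charge of $\tau$ is real and negative on non-zero sheaves of finite length.

Let $E$ be $\tau$-semistable of phase one and class $[\oO_x]$. By $(*)$ and Lemma~\ref{lem:point}, $p_*E$ is a skyscraper sheaf. So $E$ has finite support, and is a sheaf.

Conversely, let $E$ be a point of $\mathcal N$. Its HN phases lie in $[1-\varepsilon,1+\varepsilon]$, so its HN factors $E_i$ lie in $\qQ(1-3\varepsilon,1+3\varepsilon]$. By $(*)$, the objects $p_*E_i$ lie in $\pP(1)$. They filter the stable object $p_*E=\oO_y$, so each is $0$ or $\oO_y$. Thus all $E_i$ are sheaves of finite length, and have phase one. So $E$ is semistable.
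\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Apply Theorem~\ref{thm:sod} to the stability condition $\tau$ of Lemma~\ref{lem:orb}. As $\Psi(\oO_x)=\oO_x$ for general $x$, we get $\sigma\in\Stab(X)$ with $\mM^\sigma([\oO_x],1)\cong\mathcal N$. The first claim follows from Lemma~\ref{lem:good}.

If $X_j$ is smooth, take for $\tau$ the stability condition of Theorem~\ref{thm:Li} and use Lemma~\ref{lem:point}. Then $\mathcal N=X_j\times B\mathbb G_m$. The objects $\Psi(\oO_y)$ are $\sigma$-stable by the definition of $\pP(1)$, and the Fourier--Mukai kernel of $\Psi$ is a universal family.
\end{proof}

\begin{rmk}\label{rmk:limit}
For an arbitrary step $X_j$, take $M_j=\oO_{X_j}$ in Theorem~\ref{thm:chain}. This gives $F\colon D^b(X)\to D^b(X_j)$. Let $(Z,\pP)$ be as in Theorem~\ref{thm:Li}. Repeated use of Theorem~\ref{thm:lift} gives $(Z_n,\pP_n)\in\Stab(X)$ with $Z_n\to Z\circ F$ and $F\pP_n(\phi)\subset\pP(\phi-1/n,\phi+1/n]$. In this sense $(Z,\pP)$, whose semistable point objects are the points of $X_j$, is a limit of stability conditions on $X$. The assumption on the singularities of $X_j$ serves to keep the left adjoint of $F$ bounded, which is what turns such a limit into a point of $\Stab(X)$.
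\end{rmk}

\end{document}
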